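\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title[Immersed $\alpha$-Gauss Curvature Shrinkers]
{Convexity and Rigidity of Immersed $\alpha$-Gauss Curvature Shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C42; Secondary 53C24, 52A20}
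\keywords{Gauss curvature shrinker, immersed hypersurface, convexity, rigidity}

\begin{document}

\begin{abstract}
Let $m\geq2$ and $\alpha>0$. We show that every connected closed oriented
$C^2$ immersion $X:M^m\to\R^{m+1}$ with
\[
    |K|^{\alpha-1}K=\inner{X}{\nu}
\]
is a strictly convex embedding. Its image is therefore the unit sphere if
$\alpha>1/(m+2)$ and an ellipsoid if $\alpha=1/(m+2)$. Closedness can be
replaced by completeness together with one point where the shape operator is
positive definite. We also show that a closed $C^3$ immersion is embedded and
convex as soon as $K$ and $\inner{X}{\nu}$ have the same sign at every point.
The sign matters: the equation $|K|^\alpha=\inner{X}{\nu}$ has closed nonconvex
solutions exactly when $\alpha>1$, and for $\alpha=2$ it has a real analytic one.
\end{abstract}

\maketitle

\section{Introduction}

A closed strictly convex hypersurface in $\R^{m+1}$, with position vector $X$,
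outward unit normal $\nu$ and Gauss--Kronecker curvature $K$, moves by the
$\alpha$-Gauss curvature flow if
\[
    \partial_tX=-K^\alpha\nu,\qquad\alpha>0.
\]
Firey~\cite{Firey} proposed the case $\alpha=1$ to describe stones worn by
abrasion. Tso~\cite{Tso} showed that this flow contracts to a point, and
Andrews~\cite{Andrews1999} showed that in $\R^3$ the point is round. For
$\alpha>1/(m+2)$, the work of Andrews~\cite{Andrews2000}, Guan and
Ni~\cite{GuanNi}, and Andrews, Guan, and Ni~\cite{AGN} identifies the rescaled
limit as an \emph{$\alpha$-Gauss shrinker}, that is, a solution of
$K^\alpha=\inner{X}{\nu}$.

Much is known about closed strictly convex shrinkers. They are ellipsoids for
$\alpha=1/(m+2)$ by Calabi~\cite{Calabi}, and spheres for $\alpha>1/(m+2)$ by
Brendle, Choi, and Daskalopoulos~\cite{BCD}; see also
\cite{ChoiDaskalopoulos,IvakiMilman,Saroglou}. The sphere is again the only
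solution for $\alpha$ slightly below $1/(m+2)$ \cite{LiuLu,Rajpal,Wan}, while
nonspherical solutions exist for all $\alpha<1/(2m+6)$ and, in high dimensions,
for some larger exponents \cite{Andrews2000,AndrewsRajpal,GaoWan,LiuLu}.

Without convexity the equation need not be elliptic, and these results do not
apply. Alencar, Silva Neto, and Zhou~\cite{ASZ} proved rigidity for immersed
surfaces of genus zero under a pinching condition, for $\alpha<1/4$. Recently
Wang~\cite{Wang} removed convexity altogether for $\alpha=1$: a closed oriented
smooth immersion with $K=\inner{X}{\nu}$ and $m\geq2$ is the unit sphere. He
associates a convex body to a strictly convex component of $\{K>0\}$. Its
support function $h$ has $1/h$ integrable on $\{h>0\}$, which forces
$\{h=0\}$ to be a null set, and a reflection argument of Saroglou then shows that
this set is empty.

For a general exponent one knows only that $h^{-1/\alpha}$ is integrable. When
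$\alpha>1$ this no longer prevents $h$ from vanishing on an open set. The convex
component may then end tangentially on a cone with vertex at the origin, and this
does happen for solutions with boundary (Section~\ref{sec:unsigned}). To exclude
it, one must follow the hypersurface beyond the convex component.

We do so for every $\alpha>0$. We write $A=d\nu$ for the shape operator and
$K=\det A$, and we extend $K^\alpha$ to negative $K$ as the odd function
$|K|^{\alpha-1}K$. This is the usual power whenever $K\geq0$ or $\alpha$ is a
quotient of odd integers.

\begin{theorem}[Main theorem]\label{thm:main}
Let $m\geq2$ and $\alpha>0$. Let $X:M^m\to\R^{m+1}$ be a complete $C^2$
immersion of a connected manifold, with a continuous unit normal $\nu$ such that
\begin{equation}\label{eq:shrinker}
    |K|^{\alpha-1}K=\inner{X}{\nu}\qquad\text{on }M.
\end{equation}
Assume that $M$ is closed, or that $A$ is positive definite at some point. Then
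$M$ is closed, and $X$ is an embedding onto a smooth strictly convex
hypersurface that encloses the origin. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\alpha>1/(m+2)$, then $X(M)$ is the unit sphere centred at the origin;
\item if $\alpha=1/(m+2)$, then $X(M)$ is an ellipsoid centred at the origin
that encloses the same volume as the unit sphere.
\end{enumerate}
\end{theorem}

Thus, for every exponent, the closed immersed shrinkers are exactly the strictly
convex ones. The theorem fails for $m=1$ because of the Abresch--Langer
curves~\cite{AbreschLanger}. The hypothesis on $A$ cannot be dropped, as
hyperplanes through the origin show. Nor can positive definite be weakened to
definite: for even $m$ the hyperboloid $z=\sqrt{1+|x|^2}$, with its upward
normal, solves \eqref{eq:shrinker} with $\alpha=1/(m+2)$.

For closed hypersurfaces, convexity turns out to depend only on the signs of the
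two sides of \eqref{eq:shrinker}. We put $\sgn0=0$.

\begin{theorem}\label{thm:sign}
Let $m\geq2$, and let $X:M^m\to\R^{m+1}$ be a $C^3$ immersion of a connected
closed manifold, with a continuous unit normal $\nu$ such that
\begin{equation}\label{eq:sign}
    \sgn K=\sgn\inner{X}{\nu}\qquad\text{on }M.
\end{equation}
Then $X$ is an embedding onto the boundary of a convex body $C$ containing the
origin. If the origin is interior to $C$, then $K\neq0$ everywhere. Otherwise $K$
vanishes exactly on the intersection of $C$ with its tangent hyperplane at the
origin.
\end{theorem}

Conversely, every such convex hypersurface satisfies \eqref{eq:sign}, so this is
a characterization. It applies, for example, to all anisotropic equations
$\varphi(X,\nu)|K|^{\alpha-1}K=\inner{X}{\nu}$ with $\varphi>0$. The third
derivative is used only in an application of Sard's theorem, and we do not know
whether it is needed.

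The other natural extension of $K^\alpha$ is $|K|^\alpha$. For it, the exponent
$\alpha=1$ is a threshold.

\begin{theorem}\label{thm:unsigned}
Let $m\geq2$, and consider connected closed oriented $C^2$ immersions satisfying
\begin{equation}\label{eq:unsigned}
    |K|^\alpha=\inner{X}{\nu}.
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0<\alpha\leq1$, every solution satisfies the conclusions of
Theorem~\ref{thm:main}.
\item If $\alpha>1$, there is an embedded rotationally symmetric solution,
diffeomorphic to $\Sph^m$, on which $K$ changes sign. For $\alpha=2$ it is real
analytic.
\end{enumerate}
\end{theorem}

Here is an outline of the proofs. As in \cite{Wang}, we start from a strictly
convex component $U$, attach a convex body to it, and study the set $\Gamma$ of
directions missed by the Gauss map of $U$. We construct the body by lifting
hemispheres through the Gauss map, rather than by polarity and van Heijenoort's
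theorem~\cite{vanHeijenoort}; this also works for noncompact $M$. The main new
step shows that $\Gamma$ has no interior. Otherwise many points of $\partial U$
would have exactly one zero principal curvature, in the radial direction. A
monotonicity formula, which uses only the inequality $K\inner{X}{\nu}\geq0$,
shows that $M$ contains the radial segments from almost all these points to the
origin. The curvature blows up along them, which is impossible. It follows that
$\Gamma$ is at most one point, and the reflection argument removes this point in
Theorem~\ref{thm:main}. For Theorem~\ref{thm:sign} we show instead, by Morse
theory, that there is only one convex component. The examples in
Theorem~\ref{thm:unsigned} are found by shooting.

\medskip
Section~\ref{sec:prelim} collects notation and known results.
Section~\ref{sec:component} constructs the convex body, and
Section~\ref{sec:zero} proves that $\Gamma$ has at most one point.
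Sections~\ref{sec:main}, \ref{sec:sign}, and~\ref{sec:unsigned} contain the
proofs of the three theorems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m\geq2$, the manifold $M$ is connected and has no boundary, and
$X:M^m\to\R^{m+1}$ is a complete $C^2$ immersion with a continuous, hence $C^1$,
unit normal $\nu$. We identify $T_pM$ with $\nu(p)^\perp$ and set
\[
    u=\inner{X}{\nu},\qquad X^\top=X-u\nu,\qquad
    \ell_e=\inner{X}{e}\quad(e\in\Sph^m).
\]
Differentiation gives
\begin{equation}\label{eq:identities}
    \nabla u=AX^\top,\qquad
    \nabla^2\tfrac12|X|^2=\id-uA,\qquad
    \nabla^2\ell_e=-\inner{\nu}{e}A.
\end{equation}
On a graph $z=g(x)$ with downward normal, the second fundamental form is
$D^2g/W$, where $W=\sqrt{1+|Dg|^2}$, and
\begin{equation}\label{eq:graph}
    \nu=\frac{(Dg,-1)}{W},\qquad Wu=\inner{x}{Dg}-g,\qquad
    K=\frac{\det D^2g}{W^{m+2}}.
\end{equation}
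We call a hypersurface \emph{strictly convex} if it bounds a convex body and
$A>0$ for the outward normal. We write $\omega$ for the spherical measure on
$\Sph^m$ and $\cH^k$ for Hausdorff measure.

\begin{definition}
Let $C\subset\R^{m+1}$ be a convex body, that is, a compact convex set with
interior points. Its \emph{support function} and its \emph{faces} are
\[
    h(n)=\max_{x\in C}\inner{x}{n},\qquad
    F(n)=\{x\in C:\inner{x}{n}=h(n)\},\qquad n\in\R^{m+1}.
\]
Its \emph{surface area measure} is $S_C(E)=\cH^m\bigl(\bigcup_{n\in E}F(n)\bigr)$
for Borel sets $E\subset\Sph^m$.
\end{definition}

The measure $S_C$ is finite and $\int n\,dS_C(n)=0$. The function $h$ is
differentiable at $n$ exactly when $F(n)$ is a single point, and that point is
then $Dh(n)$. See \cite{Schneider} for these facts. We also use the following
standard results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:gradient} If $\phi\in C^2(\R^m)$ and $D^2\phi>0$, then $D\phi$ is a
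diffeomorphism onto an open convex set \cite[Theorem~26.5]{Rockafellar}.
\item\label{F:ball} If $E\subset\R^{m+1}$ is closed and convex with interior
points, then $\cH^m$-almost every point of $\partial E$ lies on a ball contained
in $E$. This follows from Alexandrov's theorem on second derivatives of convex
functions \cite[Chapter~2]{Schneider}.
\item\label{F:sard} For a $C^2$ map on an $m$-manifold, the image of the set where
the rank is at most $m-2$ is $\cH^{m-1}$-null \cite[Theorem~3.4.3]{Federer}.
\item\label{F:separate} If $Z\subset\Sph^m$ is closed and $\cH^{m-1}(Z)=0$, then
$V\setminus Z$ is connected and dense in $V$ for every connected open
$V\subset\Sph^m$.
\end{enumerate}

\begin{lemma}\label{lem:cover}
If $M$ is closed and $X(M)\subset\partial C$ for a convex body $C$, then $X$ is
an embedding onto $\partial C$.
\end{lemma}

\begin{proof}
By invariance of domain and compactness, $X:M\to\partial C$ is a covering map.
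Since $m\geq2$, the topological sphere $\partial C$ is simply connected.
\end{proof}

The next lemma is a variant of the interiority lemma
\cite[Lemma~2.6]{Wang}, attributed there to Saroglou, and has the same proof.

\begin{lemma}[Interiority lemma]\label{lem:interiority}
Let $f:(0,\infty)\to(0,\infty)$ be continuous and strictly increasing. There is no
convex body $C\ni0$ whose support function vanishes at exactly one point
$w\in\Sph^m$ and satisfies $dS_C=d\omega/f(h)$ on $\Sph^m\setminus\{w\}$.
\end{lemma}

\begin{proof}
Suppose that $C$ is such a body. For $\inner{n}{w}>0$ put
$n^*=n-2\inner{n}{w}w$. Sublinearity and $h(w)=0$ give $h(n)\leq h(n^*)$. The
inequality is strict near $w$, because $h(-w)>0$. Hence
\[
    0=\int\inner{n}{w}\,dS_C
     =S_C(\{w\})+\int_{\inner{n}{w}>0}\inner{n}{w}
       \Bigl(\frac1{f(h(n))}-\frac1{f(h(n^*))}\Bigr)d\omega>0,
\]
which is absurd.
\end{proof}

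\begin{theorem}[Brendle--Choi--Daskalopoulos \cite{BCD}; Calabi \cite{Calabi}]
\label{thm:BCD}
A closed smooth strictly convex hypersurface in $\R^{m+1}$ with
$K^\alpha=\inner{X}{\nu}$ is a round sphere if $\alpha>1/(m+2)$, and an ellipsoid
if $\alpha=1/(m+2)$.
\end{theorem}

\section{The convex component and the associated convex body}
\label{sec:component}

In this section and the next we assume that
\begin{equation}\label{eq:zero-sets}
    \{K=0\}=\{u=0\},
\end{equation}
as is the case in all three theorems. A \emph{cap} is a component of $\{u\neq0\}$
on which $uA$ is positive definite. The following observation is essentially
\cite[Lemma~3.2]{Wang}.

\begin{lemma}\label{lem:cap}
Every point where $uA>0$ lies in a cap, and such a point exists if $M$ is closed.
If \eqref{eq:sign} holds and $u<0$ on a cap, then $m$ is odd.
\end{lemma}

\begin{proof}
By \eqref{eq:zero-sets}, the signature of $uA$ is constant on each component of
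$\{u\neq0\}$. At a maximum of $|X|$, \eqref{eq:identities} gives $uA\geq\id$. If
$u<0$ on a cap, then $A<0$ and $\sgn K=(-1)^m$ there.
\end{proof}

For odd $m$, replacing $\nu$ by $-\nu$ changes the signs of both $K$ and $u$, so
it preserves \eqref{eq:shrinker} and \eqref{eq:sign}. Under \eqref{eq:unsigned} we
have $u\geq0$ already. We may therefore fix a cap $U$ on which $u>0$ and $A>0$.
We assume that
\begin{equation}\label{eq:lower}
    \inf\{K(p):p\in U,\ u(p)\geq c\}>0\qquad\text{for every }c>0.
\end{equation}
This follows from \eqref{eq:shrinker}, and it is automatic when $M$ is closed.

For $p\in U$ let $\Sph_p=\{n\in\Sph^m:\inner{X(p)}{n}>0\}$. This open hemisphere
contains $\nu(p)$. We first lift it to $U$.

\begin{lemma}[Hemisphere lemma]\label{lem:hemisphere}
Every $p\in U$ has an open neighbourhood $H_p\subset U$ such that
$\nu:H_p\to\Sph_p$ is a diffeomorphism, $X$ embeds $H_p$ as the graph of a convex
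function over a convex domain in $X(p)^\perp$, and
\begin{equation}\label{eq:support-ineq}
    u\geq\inner{X(p)}{\nu}\qquad\text{on }H_p.
\end{equation}
\end{lemma}

\begin{proof}
Rotate so that $X(p)=(0,-a)\in\R^m\times\R$ with $a>0$. On the open set
$V=U\cap\{\nu_{m+1}<0\}$ write $X=(x,z)$ and $\nu=(y,-1)/W$. Locally $z=g(x)$,
$y=Dg$, and $D^2g>0$. Hence $P=x+y:V\to\R^m$ is a local diffeomorphism. Regard
$\psi=z+\frac12|y|^2$ locally as a function of $P$; it is the Moreau
envelope~\cite{Moreau} of $g$. Then
\[
    D\psi=y,\qquad 0<D^2\psi=D^2g\,(\id+D^2g)^{-1}<\id.
\]
In particular, $|dx|\leq|dP|$ and $|dy|\leq|dP|$.

Put $y_0=y(p)=P(p)$. Let $B=B_R(y_0)$, $0<R\leq\infty$, be the largest open ball
on which $P$ has a continuous right inverse $\iota$ with $\iota(y_0)=p$. Through
$\iota$, we view $x,y,z,\psi$ as functions on $B$. For $P\in B$, the point
$y=y(P)$ also lies in $B$, since $|y-y_0|\leq|P-y_0|$. The two bounds on
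$D^2\psi$ therefore give
\[
    \psi(P)+\inner{y}{y-P}\leq\psi(y)
    \leq\psi(y_0)+\inner{y_0}{y-y_0}+\tfrac12|y-y_0|^2.
\]
The left side equals $z-\inner{x}{y}+\frac12|y|^2$, and the right side equals
$-a+\frac12|y|^2$. By \eqref{eq:graph},
\begin{equation}\label{eq:Wu}
    Wu\geq a\qquad\text{on }\iota(B).
\end{equation}

Suppose that $R<\infty$. Then $W$ is bounded on $B$, and $|dX|\leq W|dP|$. So
$\iota$ is Lipschitz, and by completeness it extends continuously to
$\overline B$. The bound on $W$ and \eqref{eq:Wu} show that the extension takes
values in $V$. As $P$ is a local diffeomorphism, $\iota$ extends to a larger
ball, a contradiction. Thus $R=\infty$.

Set $H_p=\iota(\R^m)$. Both $y=D\psi$ and $x=D(\frac12|P|^2-\psi)$ are of the form
considered in \ref{F:gradient}. Hence $\nu$ is injective on $H_p$, and $X$ embeds
$H_p$ as the graph of a convex function $g$ on an open convex set $\Omega\ni0$.
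Inequality \eqref{eq:Wu} is \eqref{eq:support-ineq}.

It remains to show that $y$ is onto $\R^m$. Choose $\delta>0$ such that
$\overline B_\delta(0)\subset\Omega$ and $g\leq-a/2$ on this ball. By convexity,
\[
    Wu=\inner{x}{y}-g(x)\geq\max_{|x'|\leq\delta}\bigl(\inner{x'}{y}-g(x')\bigr)
    \geq\delta|y|+a/2.
\]
So $u\geq\min\{\delta,a/2\}$ on $H_p$, and \eqref{eq:lower} bounds $K$ from below
there. Since $\nu$ is injective on $H_p$ and has Jacobian $K$, the area of $H_p$
is finite. The open convex set $\Omega$ thus has finite volume, and so is
bounded. Consequently $y=P-x$ is a proper local diffeomorphism of $\R^m$, and it
is onto.
\end{proof}

These lifts fit together because $m\geq2$.

\begin{proposition}\label{prop:body}
The closure $\overline U$ is compact, $X$ and $\nu$ are injective on $U$, and the
closed convex hull $C$ of $X(U)\cup\{0\}$ is a convex body. Let $h$ be its
support function, and put
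\[
    D=\nu(U),\qquad\Gamma=\Sph^m\setminus D.
\]
Then $h=0$ on $\Gamma$. The function $h$ is $C^2$ on the open cone over $D$, and
for $p\in U$ and $n=\nu(p)$,
\begin{equation}\label{eq:h}
    h(n)=u(p),\qquad Dh(n)=X(p),\qquad D^2h(n)|_{n^\perp}=A_p^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:area}
    dS_C=\frac{d\omega}{K\circ\nu^{-1}}\qquad\text{on }D.
\end{equation}
If $\Gamma=\varnothing$, then $U=M$ and $X$ is an embedding onto $\partial C$.
\end{proposition}

\begin{proof}
Let $\iota_p:\Sph_p\to H_p$ be the inverse of $\nu$. The set
$\Sph_p\cap\Sph_{p'}$ is connected and $\nu$ is a local diffeomorphism on $U$.
Hence $\iota_p=\iota_{p'}$ on $\Sph_p\cap\Sph_{p'}$ whenever $H_p$ meets $H_{p'}$.

Fix $p$, and let $U_p$ be the set of $p'\in U$ with
$\Sph_p\cap\Sph_{p'}\neq\varnothing$. Its complement in $U$ consists of the points
mapped to the ray opposite to $X(p)$. Since $u>0$, the immersion is transverse to
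this ray. So the complement is closed and discrete in $U$, and $U_p$ is connected
and dense. Let $p'\in U_p$ and $n\in\Sph_p\cap\Sph_{p'}$. For $p''$ near $p'$ we
have $p''\in H_{p'}$ and $n\in\Sph_{p''}$, so that
$\iota_{p''}(n)=\iota_{p'}(n)$. Thus $H_{p''}$ meets $H_p$ if and only if $H_{p'}$
does. By connectedness,
\begin{equation}\label{eq:meet}
    H_p\cap H_{p'}\neq\varnothing\qquad\text{for all }p'\in U_p.
\end{equation}
If $\nu(p)=\nu(p')=n$, then $n\in\Sph_p\cap\Sph_{p'}$, and so
$p=\iota_p(n)=\iota_{p'}(n)=p'$. Hence $\nu$ is injective on $U$. If
$X(p)=X(p')$, then $\nu(p')\in\Sph_p$, so $p'\in H_p$ and $p'=p$.

We have $D=\bigcup_{p\in U}\Sph_p$. Therefore $\inner{X}{n}\leq0$ on $U$ for
$n\in\Gamma$. For $n=\nu(p')\in D$ and $p\in U$, either $\inner{X(p)}{n}\leq0$, or
$p'\in H_p$ and \eqref{eq:support-ineq} applies. In both cases
$\inner{X(p)}{n}\leq u(p')$. Thus every linear function is bounded above on
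$X(U)$, so $C$ is compact, with $h=0$ on $\Gamma$ and $h\circ\nu=u$ on $U$. It has
interior points because $A>0$ on $U$. The formula $\nabla u=AX^\top$ now gives
the rest of \eqref{eq:h}. In particular $F(\nu(p))=\{X(p)\}$, and
\eqref{eq:area} follows by changing variables.

Let $R_0=\max_{x\in C}|x|$. Any two points of $H_p$ are joined in $H_p$ by a convex
plane arc in a ball of radius $R_0$, whose length is at most $2\pi R_0$. By
\eqref{eq:meet}, $U$ is bounded in $M$, and completeness makes $\overline U$
compact.

Finally, if $\Gamma=\varnothing$, then $u\geq\min_{\Sph^m}h>0$ on $U$. So $U$ is
open and closed, $U=M$, and Lemma~\ref{lem:cover} applies.
\end{proof}

\section{The zero set of the support function}\label{sec:zero}

We keep the notation of Proposition~\ref{prop:body}. The function $h$ is
$R_0$-Lipschitz, where $R_0=\max_{x\in C}|x|$. Its zero set
\[
    \cR=\{n\in\R^{m+1}:h(n)=0\}
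\]
is a closed convex cone with $\cR\cap\Sph^m=\Gamma$. It contains no line, because
$C$ has interior points. The compactness of $\overline U$ has two consequences.
First, each fibre of $X|_{\overline U}$ is finite. Second, if $n_k\notin\cR$ and
$n_k\to n\in\Gamma$, then a subsequence of the points
$p_k=\nu^{-1}(n_k/|n_k|)\in U$ converges to a point $p$ with
\begin{equation}\label{eq:limit}
    p\in\partial U,\qquad\nu(p)=n,\qquad u(p)=K(p)=0,\qquad X(p)\in F(n).
\end{equation}

\begin{lemma}\label{lem:point}
If $\Gamma$ has empty interior in $\Sph^m$, then it has at most one point.
\end{lemma}

\begin{proof}
Assume $\Gamma\neq\varnothing$. The linear span $L$ of $\cR$ is a proper subspace.
Let $n$ be a unit vector in the relative interior of $\cR$. For $x\in F(n)$, the
linear function $\inner{x}{\cdot}$ is nonpositive on $\cR$ and zero at $n$, so it
vanishes on $L$. Thus $F(n)=C\cap L^\perp$, independently of $n$.

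Choose $v\in L^\perp\setminus\{0\}$ such that $\inner{\cdot}{v}$ has a unique
maximum point $x_*$ on $C\cap L^\perp$; almost every $v$ will do. For $\eps>0$ we
have $n+\eps v\notin\cR$, and $x_\eps=Dh(n+\eps v)$ satisfies
\[
    \eps\inner{x_\eps}{v}\geq\inner{x_\eps}{n+\eps v}
    \geq\inner{x_*}{n+\eps v}=\eps\inner{x_*}{v}.
\]
Letting $\eps\to0$ and using \eqref{eq:limit}, we obtain $p\in\overline U$ with
$\nu(p)=n$ and $X(p)=x_*$. The fibre over $x_*$ is finite, so there are only
finitely many such $n$. Hence $\cR$ is a ray.
\end{proof}

To exclude interior points of $\Gamma$, we study the points where $M$ resembles a
cone with vertex at the origin. Let $\sigma_{m-1}(A)$ be the $(m-1)$-st elementary
symmetric function of the principal curvatures, and set
\[
    \Sigma_\pm=\{p\in M:u=0,\ \nabla u=0,\ X\neq0,\ \pm\sigma_{m-1}(A)>0\}.
\]
At such a point $X$ is tangent and spans $\ker A$. The following lemma is the key
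step. Its last part is modelled on the classical behaviour of curvature along the
rulings of a developable hypersurface \cite{ChernLashof,HartmanNirenberg}.

\begin{lemma}[Cone lemma]\label{lem:cone}
Suppose that $uK\geq0$ on $M$. Then $\cH^{m-1}(\nu(\Sigma_+))=0$. If $M$ is
closed, then also $\cH^{m-1}(\nu(\Sigma_-))=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: monotonicity.} Let $p\in\Sigma_+$. Choose orthonormal coordinates
$(x,t,z)\in\R^{m-1}\times\R\times\R$ in which $X(p)$ lies on the positive $t$-axis
and $\nu(p)=(0,0,-1)$. Near $p$ the hypersurface is a graph $z=g(x,t)$, and
$\det g_{xx}=\sigma_{m-1}(A)>0$ at $p$. As in the partial Legendre transform, we
take $\xi=g_x$ and $t$ as $C^1$ coordinates. We work on a box
$(\xi,t)\in B\times I$ on which $t$, $\det g_{xx}$, and $\sigma_{m-1}(A)$ are
positive.

The function $v=Wu=\inner{x}{g_x}+tg_t-g$ satisfies
$dv=\inner{x}{d\xi}+t\,dg_t$. Hence, at fixed $\xi$,
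\[
    \partial_tv=t\bigl(g_{tt}-g_{tx}g_{xx}^{-1}g_{xt}\bigr)
      =t\,\frac{\det D^2g}{\det g_{xx}},
\]
and \eqref{eq:graph} gives
\begin{equation}\label{eq:monotone}
    v\,\partial_tv=\frac{tW^{m+3}}{\det g_{xx}}\,uK\geq0.
\end{equation}
So $|v|$ is nondecreasing in $t$. If $(\xi_0,t_0)\in\Sigma_+$, then for every
$t\leq t_0$ in $I$,
\[
    |v(\xi,t)|\leq|v(\xi,t_0)|=o(|\xi-\xi_0|).
\]
Therefore $v$ and $dv$ vanish on the segment
\begin{equation}\label{eq:segment}
    \{(\xi_0,t):t\in I,\ t\leq t_0\},
\end{equation}
and this segment lies in $\Sigma_+$. Along it $X^\top=X\in\ker A$, so that
$d\xi(X^\top)=0$ and $dt(X^\top)=t$. That is, $X^\top=t\partial_t$ there.

\emph{Step 2: $\Sigma_+$ has zero $m$-dimensional measure.} Let $\varphi_s$ be the
flow of the $C^1$ vector field $-X^\top$. It exists for all $s\geq0$, since $|X|$
does not increase along it and $M$ is complete. Consider the Borel sets
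\[
    E_s=\{p:\varphi_{s'}(p)\in\Sigma_+\text{ for all }s'\in[0,s]\}.
\]
By Step~1, every point of $\Sigma_+$ lies in $E_s$ for some $s>0$. On $E_s$ we
have
\[
    X\circ\varphi_s=e^{-s}X,\qquad\nu\circ\varphi_s=\nu.
\]
These are identities between $C^1$ maps, so they may be differentiated at every
density point of $E_s$. This yields
\begin{equation}\label{eq:blowup}
    A_{\varphi_s(p)}=e^sA_p\qquad\text{for almost every }p\in E_s.
\end{equation}

Suppose that $\Sigma_+$ has positive measure. Then some $p\in\Sigma_+$ satisfies
\eqref{eq:blowup} for all rational $s$ in $(0,s_*)$, where
$s_*=\sup\{s:p\in E_s\}>0$. If $s_*<\infty$, then continuity and
\eqref{eq:blowup} give $\varphi_{s_*}(p)\in\Sigma_+$, and Step~1 contradicts the
definition of $s_*$. So $s_*=\infty$. The forward orbit of $p$ has length
$|X(p)|$, and hence converges in $M$. But $A_p\neq0$ because $m\geq2$, so $|A|$ is
unbounded on this orbit. This is a contradiction.

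\emph{Step 3: the Gauss image.} In a box as above, let $B_0$ be the set of $\xi$
such that $(\xi,t)\in\Sigma_+$ for some $t\in I$. Over each $\xi\in B_0$, the set
$\Sigma_+$ contains a segment \eqref{eq:segment}. By Step~2 and Fubini's theorem,
$B_0$ is a null set in $\R^{m-1}$. Since $\nu$ is constant on these segments, the
Gauss image of the part of $\Sigma_+$ in the box is contained in
$\bigcup_{t\in I\cap\mathbb Q}\nu(B_0\times\{t\})$. This set is
$\cH^{m-1}$-null because $\nu$ is $C^1$. Countably many boxes cover $\Sigma_+$,
which proves the first claim.

Near a point of $\Sigma_-$ we have $\det g_{xx}<0$, so \eqref{eq:monotone} is
reversed and the segments extend in the direction $t\geq t_0$. We repeat the
argument with the flow of $+X^\top$, for which $X\circ\varphi_s=e^sX$ and
$A_{\varphi_s(p)}=e^{-s}A_p$. Now $s_*=\infty$ would make $X$ unbounded, which is
impossible if $M$ is closed.
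\end{proof}

\begin{proposition}\label{prop:Gamma}
If $uK\geq0$ on $M$, then $\Gamma$ has at most one point.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:point}, it suffices to rule out that $\Gamma$ has interior
points. If it does, then $\partial\Gamma$ separates $\Sph^m$, and
$\cH^{m-1}(\partial\Gamma)>0$ by \ref{F:separate}. By \ref{F:ball} and
homogeneity, $\cH^{m-1}$-almost every $n\in\partial\Gamma$ lies on a ball
\[
    \overline B_\rho(n-\rho\eta)\subset\cR,\qquad\rho>0,\quad|\eta|=1.
\]
Fix such an $n$. Then $\eta$ is the only outer unit normal of $\cR$ at $n$. As
$\cR$ is a cone, $\eta\perp n$ and $\inner{\eta}{\cdot}\leq0$ on $\cR$. Every
nonzero $x\in F(n)$ is an outer normal of $\cR$ at $n$, so $F(n)\subset\R\eta$.

Put $\Lambda=R_0/\rho$. For $\xi\perp\eta$ and $\eps>0$, the point
$n+\xi+\eps\eta$ lies outside $\cR$, and its distance to the ball is at most
$\eps+|\xi|^2/(2\rho)$. Hence
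\[
    0<h(n+\xi+\eps\eta)\leq R_0\eps+\tfrac12\Lambda|\xi|^2.
\]
The function $\xi\mapsto h(n+\xi+\eps\eta)-\Lambda|\xi|^2$ on $\eta^\perp$
therefore attains its maximum at some $\xi_\eps$ with
$|\xi_\eps|^2\leq2\rho\eps$. The points $n_\eps=n+\xi_\eps+\eps\eta$ converge to
$n$, and $D^2h(n_\eps)\leq2\Lambda\id$ on $\eta^\perp$.

Let $p_\eps=\nu^{-1}(n_\eps/|n_\eps|)$ and $v\in T_{p_\eps}M$. Put
$\xi=v-\inner{v}{\eta}\eta$, and let $\xi^\top$ be its tangential part at
$p_\eps$. By \eqref{eq:h} and homogeneity,
$D^2h(n_\eps)(\xi,\xi)=|n_\eps|^{-1}\inner{A^{-1}\xi^\top}{\xi^\top}$. The
Cauchy--Schwarz inequality gives
\[
    |\xi|^4=\inner{v}{\xi^\top}^2
      \leq\inner{Av}{v}\inner{A^{-1}\xi^\top}{\xi^\top}
      \leq2\Lambda|n_\eps|\,|\xi|^2\inner{Av}{v}.
\]
At a limit point $p$ as in \eqref{eq:limit}, we conclude that
\[
    \inner{A_pv}{v}\geq\frac{|v|^2-\inner{v}{\eta}^2}{2\Lambda}
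    \qquad\text{for all }v\in T_pM.
\]
Since $K(p)=0$, the kernel of $A_p$ is $\R\eta$ and its other eigenvalues are
positive. Moreover $X(p)\in F(n)\subset\R\eta$, so $\nabla u(p)=0$. Thus either
$p\in\Sigma_+$ or $X(p)=0$.

The second alternative occurs for only finitely many $n$. So $\nu(\Sigma_+)$
contains almost all of $\partial\Gamma$, contrary to Lemma~\ref{lem:cone}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Equation \eqref{eq:shrinker} reads $K=f(u)$, where $f(t)=\sgn(t)|t|^{1/\alpha}$.
By Lemma~\ref{lem:cap}, either hypothesis provides a cap $U$, and we may assume
that $u>0$ on it. Conditions \eqref{eq:zero-sets}, \eqref{eq:lower}, and $uK\geq0$
hold. Proposition~\ref{prop:Gamma} shows that $\Gamma$ has at most one point. By
\eqref{eq:h} and \eqref{eq:area}, we have $dS_C=d\omega/f(h)$ on $D$, so
Lemma~\ref{lem:interiority} excludes that point. Hence $\Gamma=\varnothing$. By
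Proposition~\ref{prop:body}, $M=U$ is closed and $X$ embeds it as $\partial C$,
with $A>0$ and $u>0$. (Up to here, $f$ could be any odd, continuous, strictly
increasing function.)

By \eqref{eq:graph}, $\partial C$ is locally the graph of a $C^2$ solution of the
smooth elliptic equation
\begin{equation}\label{eq:MA}
    \det D^2g=W^{m+2-1/\alpha}\bigl(\inner{x}{Dg}-g\bigr)^{1/\alpha}.
\end{equation}
It is therefore smooth \cite[Lemma~17.16]{GilbargTrudinger}, and
Theorem~\ref{thm:BCD} applies when $\alpha\geq1/(m+2)$.

For a sphere with centre $c$ and radius $R$, the equation becomes
$R^{-m\alpha}=R+\inner{c}{\nu}$, which forces $c=0$ and $R=1$. An ellipsoid with
centre $c$, whose semi-axes have product $b$, has
$K=b^{-2}\inner{X-c}{\nu}^{m+2}$. For $\alpha=1/(m+2)$ the equation becomes
\[
    \bigl(b^{-2/(m+2)}-1\bigr)\inner{X-c}{\nu}=\inner{c}{\nu}.
\]
As functions of $\nu$, the left side is even and the right side is odd. So $c=0$
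and $b=1$. \qed

\section{Proof of Theorem~\ref{thm:sign}}\label{sec:sign}

In this section $M$ is closed, $X$ is $C^3$, and \eqref{eq:sign} holds. The
results of Sections~\ref{sec:component} and~\ref{sec:zero} apply to each cap
$U_j$, with the normal $\nu_j=\sgn(u)\nu$. If some $\Gamma_j$ is empty, the theorem
follows from Proposition~\ref{prop:body}. We therefore assume that
$\Gamma_j=\{w_j\}$ for every $j$. Put
\[
    Z=\nu(\{u=0\}),\qquad\cO=\Sph^m\setminus(Z\cup-Z).
\]

\begin{lemma}\label{lem:Z}
The compact set $Z$ is $\cH^{m-1}$-null.
\end{lemma}

\begin{proof}
We split $\{u=0\}$ into four parts. The points where $A$ has rank at most $m-2$
have null image by \ref{F:sard}. The points where $X=0$ are finite in number. The
points where $\nabla u\neq0$ form a hypersurface of $M$. There $\ker A$ is
nontrivial, and it is tangent to this hypersurface because $\nabla u=AX^\top$. So
the restriction of $\nu$ has rank at most $m-2$, and its image is null by the
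area formula. All remaining points lie in $\Sigma_+\cup\Sigma_-$, and
Lemma~\ref{lem:cone} applies.
\end{proof}

By \eqref{eq:identities}, at a critical point of a height function $\ell_e$ with
$\ell_e\neq0$ we have $u\neq0$ and
\begin{equation}\label{eq:hess-height}
    \nabla^2\ell_e=-\frac{\ell_e}{u}A.
\end{equation}
Such a point is nondegenerate. If $\ell_e>0$ there, it is a local maximum exactly
when it lies in a cap.

For $e\in\cO$, the function $\ell_e$ is thus a Morse function having $0$ as a
regular value. By \eqref{eq:limit}, $w_j\notin\cO$. So the positive local maxima of
$\ell_e$ are the points $a_j(e)=\nu_j^{-1}(e)\in U_j$, one in each cap, and they
depend continuously on $e$. In particular there are finitely many caps.

\begin{lemma}\label{lem:connected}
For every $e\in\cO$, the set $\{\ell_e>0\}$ is connected.
\end{lemma}

\begin{proof}
Write $j\sim_ek$ if $a_j(e)$ and $a_k(e)$ lie in the same component of
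$\{\ell_e>0\}$. A path joining them in this set remains in $\{\ell_{e'}>0\}$ for
$e'$ near $e$. If they lie in different components, then they also lie in
different components of $\{\ell_e>-\delta\}$ for small $\delta>0$, since $0$ is a
regular value. This set contains $\{\ell_{e'}>0\}$ for $e'$ near $e$. Hence the
relation $\sim_e$ is locally constant in $e$. By Lemma~\ref{lem:Z} and
\ref{F:separate}, it does not depend on $e\in\cO$.

Let $N=\{(p,e)\in M\times\cO:\ell_e(p)>0\}$. For $(p,e)\in N$, the component of
$\{\ell_e>0\}$ containing $p$ contains some $a_j(e)$. The equivalence class of $j$
is a locally constant function on $N$, and every class is attained. The
projection of $N$ to $M$ is open, and its image $M\setminus X^{-1}(0)$ is
connected because $m\geq2$. Its fibres are intersections of $\cO$ with open
hemispheres, so they are connected by \ref{F:separate}. Therefore $N$ is
connected, and there is only one class.
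\end{proof}

\begin{proposition}\label{prop:one-cap}
There is exactly one cap.
\end{proposition}

\begin{proof}
Suppose that there are two caps $U_1$ and $U_2$. We may assume that $u>0$ on
$U_1$. Let $h$ be the support function associated with $U_1$, and let
$\Lambda=\max_M|A|$. Since $h(w_1)=0$ and $\cO$ is dense, we can choose $e\in\cO$
with
\begin{equation}\label{eq:small}
    \ell_e(a_1(e))=h(e)<\frac1{2\Lambda}.
\end{equation}

For $0\leq t<h(e)$, let $B_t$ be the component of $\{\ell_e>t\}$ containing
$a_1(e)$. By Lemma~\ref{lem:connected}, $B_t$ contains $a_2(e)$ for small $t>0$.
For $t$ near $h(e)$, it contains no local maximum other than $a_1(e)$. Let
$c\in(0,h(e))$ be the supremum of the levels $t$ for which $B_t$ contains a second
local maximum. Then $a_1(e)$ is the only local maximum in $B_c$, and so
$\ell_e\leq h(e)$ on $B_c$.

At the level $c$, the component $B_c$ merges with another one. By Morse theory,
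this happens at a critical point $s\in\partial B_c$ where $\nabla^2\ell_e$ has
exactly one positive eigenvalue. (Any other point of $\partial B_c$ has
arbitrarily small neighbourhoods whose intersection with $\{\ell_e>c\}$ is
connected.) If $\nu(s)=e$, then $u(s)=c>0$, while $A=-\nabla^2\ell_e$ has exactly
one negative eigenvalue, so that $K(s)<0$. This violates \eqref{eq:sign}. Hence
$\nu(s)=-e$.

Since $\nu(a_1(e))=e$ and $B_c$ is connected, there is a point $b\in B_c$ with
$\nu(b)\perp e$, that is, $|\nabla\ell_e(b)|=1$. Along the unit speed geodesic from
$b$ in the direction $\nabla\ell_e(b)$, \eqref{eq:identities} gives
$\ell_e\geq\ell_e(b)+t-\frac12\Lambda t^2$. For $0\leq t\leq1/\Lambda$ the geodesic
therefore stays in $B_c$, and at its endpoint $\ell_e>1/(2\Lambda)$. This
contradicts \eqref{eq:small}.
\end{proof}

Let $U$ be the unique cap, oriented so that $u>0$, with convex body $C$ and
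$\Gamma=\{w\}$. For every $e\in\Sph^m$, the maximum of $\ell_e$ on $M$ is either
nonpositive or attained in $U$. It is thus at most $h(e)$, and $X(M)\subset C$.

On $\partial U$ we have $h(\nu)=u=0$, so $\nu=w$ and $\ell_w=0$. If $\ell_w$ did not
vanish on the compact set $M\setminus U$, then $\ell_{-w}$ or $\ell_w$ would have a
positive local maximum outside $\overline U$. By \eqref{eq:hess-height}, this would
give a second cap. Therefore
\[
    X(M\setminus U)\subset C\cap w^\perp=F(w).
\]
Hence $X(M)\subset\partial C$, and $X$ is an embedding onto $\partial C$ by
Lemma~\ref{lem:cover}. The face $F(w)$ contains the origin. On it $\nu=w$ and
$u=K=0$, while $A>0$ on its complement $X(U)$. \qed

\section{Proof of Theorem~\ref{thm:unsigned}}\label{sec:unsigned}

Put $q=1/\alpha$.

\subsection*{The case $\alpha\leq1$}
Here we use the finite area argument of \cite[Lemma~4.1]{Wang} in place of the
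cone lemma. Lemma~\ref{lem:cap} gives a cap $U$, on which $K=u^q$. By
\eqref{eq:area},
\[
    \int_Dh^{-q}\,d\omega=S_C(D)<\infty.
\]
Suppose that $\Gamma$ has an interior point, and take polar coordinates on
$\Sph^m$ about it. Since $\cR$ is convex and contains no line, each meridian meets
$\Gamma$ in an interval $[0,\theta_0]$ with $0<\theta_0<\pi$. Beyond this interval,
$0<h\leq R_0(\theta-\theta_0)$. As $q\geq1$, the integral diverges along every
meridian, a contradiction. So $\Gamma$ has empty interior, and
Lemmas~\ref{lem:point} and~\ref{lem:interiority} give $\Gamma=\varnothing$. The rest
is as in Section~\ref{sec:main}.

\subsection*{The case $\alpha>1$}
Now $0<q<1$. For $\eps\geq0$, consider the initial value problem
\begin{equation}\label{eq:ode}
\begin{gathered}
    \rho''=-\rho^{m-1}W^{m+2-q}\sgn(\zeta)|\zeta|^{q/(1-q)},\qquad
    \zeta'=(1-q)\,t\rho^{m-1}W^{m+2-q},\\
    W=\sqrt{1+\eps^2\rho'^2},\qquad\rho(0)=1,\quad\rho'(0)=0,\quad\zeta(0)=-1.
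\end{gathered}
\end{equation}
Differentiation shows that every solution satisfies
\begin{equation}\label{eq:integral}
    \rho-t\rho'=|\zeta|^{1/(1-q)}.
\end{equation}
The system is continuous, and smooth where $\zeta\neq0$. For $t>0$,
\eqref{eq:integral} reduces it to a first order $C^1$ system for $(\rho,\zeta)$.
Hence the solution is unique and depends continuously on $\eps$. Both $\rho$ and
$\zeta$ are even in $t$.

For $\eps>0$ put $a=\eps^{2/(m+q)}$ and $r(z)=a\rho(\eps z/a)$. Where $r>0$, the
hypersurface of revolution $|x|=r(z)$, with its outward normal, has
\[
    u=\frac{r-zr'}{W}=\frac{a|\zeta|^{1/(1-q)}}{W},\qquad
    K=-\frac{r''}{r^{m-1}W^{m+2}}=\sgn(\zeta)\,u^q.
\]
It thus solves \eqref{eq:unsigned}, and $K<0$ near $z=0$. On the sphere where
$\zeta=0$, it is tangent to a cone with vertex at the origin. We shall choose
$\eps$ so that it closes up smoothly on the axis.

Let $[0,T)$ be the maximal interval on which the solution exists and $\rho>0$. On
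it $\zeta$ is increasing. While $\zeta<0$, we have $\rho\geq1$,
$0\leq\rho'\leq\rho/t$, and $\zeta'\geq(1-q)t$. So there is no blow-up in this
phase, and $\zeta$ changes sign at some $t_0<T$. On $(t_0,T)$ the function $\rho$
is strictly concave. If $\rho'$ stayed nonnegative there, then $T$ would be
infinite and $\rho''$ would be bounded above by a negative constant for large $t$,
which is absurd. Hence $\rho'$ becomes negative, and $T<\infty$. As $t\to T$,
exactly one of the following occurs:
\begin{enumerate}[label=(\Roman*)]
\item $\rho\to0$ and $\rho'$ stays bounded;
\item $\rho$ has a positive limit and $\rho'\to-\infty$;
\item $\rho\to0$ and $\rho'\to-\infty$.
\end{enumerate}

In case (I), the solution of \eqref{eq:ode} continues past $T$ and crosses
$\rho=0$ transversally. So (I) is an open condition on $\eps\in[0,\infty)$. It
holds for $\eps=0$, since then $W=1$ and $\rho''$ is bounded on $[0,T)$.

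Now let $\eps>0$. On the part of the profile where $t>t_0$ and $r'\leq0$, let
$\theta\in(0,\pi/2]$ be the angle between $\nu$ and the $z$-axis. The principal
curvatures are $\sin\theta/r$, with multiplicity $m-1$, and
$\cos\theta\,d\theta/dr$. So $K=u^q$ becomes
\begin{equation}\label{eq:flux}
    r^{m-1}\,dr=u^{-q}\sin^{m-1}\theta\cos\theta\,d\theta.
\end{equation}
If $(r_1,z_1,\theta_1)$ is a point of this part, then concavity gives
$u\geq r_1\sin\theta+z_1\cos\theta$ at all later points. By \eqref{eq:flux}, case
(II) occurs as soon as
\begin{equation}\label{eq:criterion}
    \frac{r_1^m}{m}>\int_0^{\theta_1}
      \frac{\sin^{m-1}\theta\cos\theta}{(r_1\sin\theta+z_1\cos\theta)^q}\,d\theta.
\end{equation}
Conversely, in case (II) this strict inequality holds near the end of the profile,
where $\theta_1\to0$. Hence (II) is also an open condition. At the maximum of $r$
we have $\theta_1=\pi/2$ and $r_1>a$, and the integral in \eqref{eq:criterion} is
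at most $r_1^{-q}/(m-q)$. So (II) holds when $\eps^2=a^{m+q}\geq m/(m-q)$.

Since $[0,\infty)$ is connected, case (III) occurs for some $\eps>0$. The profile
then meets the axis orthogonally at a height $z_*>0$, and $u\to z_*$ there.
Integrating \eqref{eq:flux} from $\theta=0$ gives $\sin\theta/r\to z_*^{q/m}$. As
$K\to z_*^q$, the remaining principal curvature has the same limit. The
hypersurface is therefore $C^2$ at this pole. By symmetry in $z$, it is an embedded
$C^2$ sphere that solves \eqref{eq:unsigned}, with $K>0$ at the poles and $K<0$
near $z=0$.

Finally, let $\alpha=2$. Then $\sgn(\zeta)|\zeta|^{q/(1-q)}=\zeta$, and
\eqref{eq:ode} is an analytic system. Near the poles the hypersurface solves the
analytic elliptic equation \eqref{eq:MA}, so it is analytic there as well. \qed

\end{document}
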